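# Impermeable graphs from a monotone fixed point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczolich, Leobacher and Steinicke constructed a Hölder function on $[0,1]$ that agrees at continuum many points with every function of total variation less than $1$ vanishing at $0$. We give a half-page proof of their theorem, valid for every Hölder exponent below $1/2$. The example is the difference of the two coordinates of Lebesgue's space-filling curve, and the intersection points are fixed points of increasing maps. The same idea gives short proofs of their other two main results, and a sharp lower bound for the dimension of the intersections.

## 1. Results and prior work

Write $V(f)$ for the total variation of $f:[0,1]\to\mathbb R$. Call $f$ *admissible* if $f(0)=0$ and $V(f)<1$. Continuity of $f$ is not assumed. Put
$$E(f,g)=\{t\in[0,1]: f(t)=g(t)\}.$$

Following [1], $g$ has a *permeable graph* if for all $y\in\mathbb R$ and $\delta>0$ there is an $f$ with $f(0)=f(1)=y$ and $V(f)<\delta$ such that $E(f,g)$ has countable closure. The functions in the next two theorems have impermeable graphs, as one sees by taking $y=0$ and $\delta=1$.

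**Theorem 1.** For every $0<\alpha<1/2$ there is an $\alpha$-Hölder function $g:[0,1]\to\mathbb R$ such that $E(f,g)$ has the cardinality of the continuum for every admissible $f$.

**Theorem 2.**

(a) There is a continuous $g:[0,1]\to\mathbb R$ such that $\dim_H E(f,g)=1$ for every admissible $f$.

(b) For every $0<\alpha<1/2$ there is an $\alpha$-Hölder $g:[0,1]\to\mathbb R$ such that $\dim_H E(f,g)\ge 1-\alpha$ for every admissible $f$.

**Theorem 3.** For every $0<\alpha<1/2$ there are an $\alpha$-Hölder function $g:\mathbb R\to\mathbb R$, with graph $\Theta$, and a continuous function $F:\mathbb R^2\to\mathbb R$ that is not Lipschitz but is intrinsically $1$-Lipschitz on $\mathbb R^2\setminus\Theta$. The last condition means that $|F(a)-F(a')|$ is at most the length of any path from $a$ to $a'$ in $\mathbb R^2\setminus\Theta$.

### What was known

The main theorem of Buczolich, Leobacher and Steinicke [1, §2.3] is Theorem 1 with $\alpha=\log10/\log234\approx0.422$. They build $g$ from nested chains of rectangles, with 234 rectangles inside each parent. An induction with a pigeonhole argument produces a tree of "good crossings" of $f$. Its branches give intersection points once the discontinuities of $f$ are discarded. This is also the example cited in the later work [6].

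They prove Theorem 2(a) in [1, §2.4] by constructing and estimating a measure on such a tree. For their Hölder example they obtain $\dim_H E(f,g)\ge\log2/\log234\approx0.127$, and they ask what dimension bounds are possible for a given exponent. They prove Theorem 3, for their exponent, in [1, §3].

There is also an indirect route to impermeability. Kaufman [4] and Tecu [12] constructed, for every $\alpha<1/2$, $\alpha$-Hölder graphs that are not removable for continuous $W^{1,\infty}$ functions; see the accounts in [3, 8]. This essentially contains Theorem 3. Combined with [7, Theorem 15] and [1, §3.2], it gives impermeable graphs for these exponents. That route requires a multiscale construction of a measure on the graph, followed by the two transfer theorems.

For level sets, Rajala constructed $\alpha$-Hölder functions whose level sets have positive $(1-\alpha)$-dimensional measure; see [9, §6].

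### What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. It uses one geometric series and one supremum. It needs no induction over scales and no counting of crossings, and discontinuities of $f$ require no separate treatment.

The proofs of Theorems 2 and 3 are also new to my knowledge, as is the statement of Theorem 2(b). That statement settles the lower-bound part of the question in [1] for $\alpha<1/2$, since Section 5 shows that $1-\alpha$ is optimal. At the exponent of [1], it raises the bound from about $0.127$ to about $0.578$.

The ingredients are classical. Digit interleaving underlies Lebesgue's space-filling curve [5] and is also known as the Morton order or Z-order. Coordinates of space-filling curves are standard examples of functions with uncountable level sets [2]. We also use Jordan's decomposition, McShane's extension formula [10], and the Knaster–Tarski fixed point argument [11]. Their short proofs are included.

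Throughout, "increasing" means nondecreasing. When a number has two digit expansions, we use the terminating one.

## 2. Proof of Theorem 1

**The function.** Let $b=2^{1/\alpha}>4$. For $x,y\in[0,1)$ with binary digits $x_n,y_n$, put
$$Z(x,y)=\sum_{n\ge1}(2x_n+y_n)\,b^{-n}\in[0,1].$$
The digit $2x_n+y_n\in\{0,1,2,3\}$ determines both $x_n$ and $y_n$. Suppose these digits for $(x,y)$ and $(x',y')$ first differ at place $n$, where the unprimed digit is the larger. Then
$$Z(x,y)-Z(x',y')\ \ge\ b^{-n}-3\sum_{j>n}b^{-j}\ =\ \frac{b-4}{b-1}\,b^{-n}>0 .$$
Hence $Z$ is injective and is increasing in each variable. Also $|x-x'|$ and $|y-y'|$ are at most $2^{1-n}=2(b^{-n})^\alpha$. So there is a constant $K$, depending only on $\alpha$, such that
$$|x-x'|+|y-y'|\le K\,|Z(x,y)-Z(x',y')|^\alpha. \tag{1}$$

For $t\in\mathbb R$ define
$$g(t)=\inf_{x,y\in[0,1)}\big(x-y+K|t-Z(x,y)|^\alpha\big).$$
This infimum is finite, and each function in it is $\alpha$-Hölder with constant $K$. So $g$ is $\alpha$-Hölder. By (1),
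$$g(Z(x,y))=x-y. \tag{2}$$

**The intersections.** Let $f$ be admissible, and let $w(t)$ be its variation on $[0,t]$. The functions $p=(w+f)/2$ and $q=(w-f)/2$ are increasing, take values in $[0,V(f)]$, and satisfy $f=p-q$. For each $s\in[0,1-V(f))$, the map
$$T(t)=Z\big(p(t)+s,\ q(t)+s\big)$$
is therefore an increasing map of $[0,1]$ into itself.

Every such map fixes the point
$$\tau=\sup\{t\in[0,1]:t\le T(t)\}. \tag{3}$$
Indeed, the set contains $0$, and each of its elements satisfies $t\le T(t)\le T(\tau)$. Thus $\tau\le T(\tau)$. Applying $T$ shows that $T(\tau)$ belongs to the set, so $T(\tau)\le\tau$.

We now have $\tau=Z(p(\tau)+s,\,q(\tau)+s)$, and (2) gives
$$g(\tau)=p(\tau)-q(\tau)=f(\tau).$$
Since $Z$ is injective, $\tau$ determines $p(\tau)+s$, and hence determines $s$. So $s\mapsto\tau$ is an injection of the interval $[0,1-V(f))$ into $E(f,g)$. ∎

The choice $b=5$ gives $\alpha=\log2/\log5\approx0.431$, which already exceeds the exponent in [1].

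## 3. Proof of Theorem 2

To get more intersection points, we interleave the digits of a third number $u$, which can be chosen freely.

Let $P$ be a set of positive integers that is infinite and has infinite complement. Let $N(k)$ be the number of elements of $P$ smaller than $k$. Given $x,y,u\in[0,1)$, form a sequence $(d_k)_{k\ge1}$ in $\{0,1,2,3\}$ as follows:

- at the $n$th place in $P$, write $2x_n+y_n$;
- at the $n$th place outside $P$, write the $n$th base-$4$ digit of $u$.

Put
$$Z_u(x,y)=\sum_{k\ge1}d_k\,\frac{4^{-k}}{k}\in[0,1].$$
If the sequences of two triples agree before place $k$, then
$$|x-x'|,\ |y-y'|\le2^{-N(k)},\qquad |u-u'|\le4^{N(k)+1-k}. \tag{4}$$
If in addition $d_k>d_k'$, then
$$Z_u(x,y)-Z_{u'}(x',y')\ \ge\ \frac{4^{-k}}k-\frac3{k+1}\sum_{j>k}4^{-j}\ =\ \frac{4^{-k}}{k(k+1)}\ =:\ \gamma_k. \tag{5}$$

So $(x,y,u)\mapsto Z_u(x,y)$ is injective, and is increasing in $x$ and in $y$. Let $S$ be its image, and let $(X,Y,U):S\to[0,1)^3$ be its inverse. In both parts of the theorem, $g$ will be an extension of $X-Y$ to $[0,1]$.

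Let $f=p-q$ be admissible, with $p,q$ as in Section 2. For $s\in[0,1-V(f))$ and $u\in[0,1)$, let $\tau=\tau(s,u)$ be the fixed point (3) of the increasing map $t\mapsto Z_u(p(t)+s,\,q(t)+s)$. As before, for any extension $g$ of $X-Y$,
$$\tau\in S\cap E(f,g),\qquad U(\tau)=u,\qquad X(\tau)=p(\tau)+s. \tag{6}$$

**Proof of (a).** Let $P$ be the set of squares. Since $N(k)\to\infty$, (4) and (5) show that $X-Y$ is uniformly continuous on $S$. It therefore has a continuous extension $g$ to $[0,1]$.

Fix $0<\beta<1$. Since $N(k)\le\sqrt k$, we have $4^{N(k)+1-k}=O(\gamma_k^\beta)$. So $U$ is $\beta$-Hölder, by (4) and (5). By (6), it maps $S\cap E(f,g)$ onto $[0,1)$. A $\beta$-Hölder map multiplies Hausdorff dimension by at most $1/\beta$, so $\dim_H E(f,g)\ge\beta$. Let $\beta\to1$. ∎

**Proof of (b).** Let $\varphi(k)=2\alpha k+\sqrt k$ and
$$P=\{k:\lfloor\varphi(k+1)\rfloor>\lfloor\varphi(k)\rfloor\}.$$
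The increments of $\varphi$ eventually lie in $(0,1)$, so $N(k)=2\alpha k+\sqrt k+O(1)$. In particular, $P$ and its complement are infinite. For any fixed $0<\beta<1-\alpha$, there is a constant $C$ such that, for all $k$,
$$2^{-N(k)}\le C\gamma_k^\alpha,\qquad 4^{1-k}\,2^{N(k)}\le C\gamma_k^\beta. \tag{7}$$
By (4), (5) and the first inequality in (7), $X-Y$ is $\alpha$-Hölder on $S$. Extend it to an $\alpha$-Hölder function $g$ by the infimum formula, as in Section 2.

The set in (3) grows with $s$, so $\tau(s,u)$ is increasing in $s$. Since $p$ is increasing, (6) gives
$$X(\tau(s',u))-X(\tau(s,u))\ge s'-s\qquad(s<s'). \tag{8}$$

Cover $E(f,g)$ by countably many intervals $I_i$ of positive length. Let $k_i$ be the least $k$ with $\gamma_k\le|I_i|$. By (5), the digit sequences of all points of $S\cap I_i$ agree before place $k_i$. By (4), $U(S\cap I_i)$ lies in an interval $J_i$ of length $4^{N(k_i)+1-k_i}$.

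Fix $u\in[0,1)$. The set $\{s:\tau(s,u)\in I_i\}$ is empty unless $u\in J_i$, and it has diameter at most $2^{-N(k_i)}$ by (4) and (8). These sets cover $[0,1-V(f))$, so
$$1-V(f)\le\sum_i2^{-N(k_i)}\,\mathbf 1_{J_i}(u).$$
Integrating over $u\in[0,1)$ and using (7), we get
$$0<1-V(f)\le\sum_i4^{1-k_i}\,2^{N(k_i)}\le C\sum_i|I_i|^\beta.$$
Hence $\dim_H E(f,g)\ge\beta$. Let $\beta\to1-\alpha$. ∎

## 4. Proof of Theorem 3

Use $b$, $Z$ and $g:\mathbb R\to\mathbb R$ from Section 2. Write $v^+=\max(v,0)$ and $v^-=\max(-v,0)$. For $(t,v)\in\mathbb R^2$ put
$$A(t,v)=\{s\ge0:\ s+|v|<1,\ \ Z(s+v^+,\,s+v^-)\le t\}.$$
Since $Z$ is increasing in each variable, this set is either empty or an interval starting at $0$. Let $F(t,v)$ be its length.

*Dependence on $v$.* Let $\delta=|v-v'|$. If $s\in A(t,v)$ and $s\ge\delta$, then $s-\delta\in A(t,v')$ by monotonicity of $Z$. So $F(t,v')\ge F(t,v)-\delta$. By symmetry, $F$ is $1$-Lipschitz in $v$.

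*Dependence on $t$.* For $t<t'$, the difference $F(t',v)-F(t,v)$ is the length of the interval
$$\{s\ge0:\ s+|v|<1,\ \ t<Z(s+v^+,\,s+v^-)\le t'\}.$$
By (1), this length is at most $K(t'-t)^\alpha$. By (2), the interval is empty unless $g$ takes the value $v$ in $(t,t']$.

Thus $F$ is continuous, and on any open axis-parallel rectangle disjoint from $\Theta$ it is a $1$-Lipschitz function of $v$ alone. Since $\Theta$ is closed, every path in $\mathbb R^2\setminus\Theta$ splits into finitely many subpaths, each lying in such a rectangle. So $F$ is intrinsically $1$-Lipschitz on $\mathbb R^2\setminus\Theta$.

Finally, $s\mapsto Z(s,s)$ is strictly increasing, with $Z(0,0)=0$ and $Z(2^{-n},2^{-n})=3b^{-n}$. Hence $F(0,0)=0$ and $F(3b^{-n},0)=2^{-n}$ for all $n\ge1$. Since $b>2$, $F$ is not Lipschitz. ∎

## 5. Sharpness

This section is not needed for the proofs above. A standard covering argument shows that the bound in Theorem 2(b) is optimal, and that Theorem 1 fails for $\alpha>1/2$. The bound $1-\alpha$ for level sets is noted in [1], and the threshold $1/2$ matches Tecu's threshold for removability [12].

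**Proposition 4.** Let $g:[0,1]\to\mathbb R$ be $\alpha$-Hölder, where $0<\alpha\le1$. Then some admissible $f$ satisfies $\dim_H E(f,g)\le1-\alpha$. If $\alpha>1/2$, then some admissible $f$ satisfies $E(f,g)\subseteq\{0\}$.

*Proof.* Let $H>0$ be a Hölder constant for $g$. Let $M_n(y)$ count the intervals $[(j-1)/n,\,j/n]$, $1\le j\le n$, on which $g$ takes the value $y$. The image of each interval has length at most $Hn^{-\alpha}$, so
$$\int_{\mathbb R} M_n(y)\,dy\le Hn^{1-\alpha}.$$
By Fatou's lemma, there are $y\in(-1,1)$ and $C<\infty$ such that $M_n(y)\le Cn^{1-\alpha}$ for infinitely many $n$. Hence $\dim_H g^{-1}(y)\le1-\alpha$. The first claim follows by taking $f(0)=0$ and $f=y$ on $(0,1]$.

Now let $\alpha>1/2$, and take one of these $n$. Raise $f$ by $2Hn^{-\alpha}$ on the union of the counted intervals, keeping $f(0)=0$. The new function differs from $g$ everywhere on $(0,1]$. Its variation is at most $|y|+4HCn^{1-2\alpha}$, which is less than $1$ when $n$ is large. ∎

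The endpoint $\alpha=1/2$ is not treated here. The $W^{1,\infty}$-removability of $1/2$-Hölder graphs is announced in the introduction of [8].
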